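# The asymptotic number of diagonally symmetric alternating sign matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Behrend, Fischer and Koutschan on the asymptotic number of diagonally symmetric alternating sign matrices, including its correction terms. We find closed forms for its three constants, which were known only numerically. The expansion extends to a complex weight on the nonzero diagonal entries, and this gives a central limit theorem for their number.

## 1. Results

An alternating sign matrix (ASM) is a square matrix with entries $0,\pm1$ in which the nonzero entries of each row and column alternate in sign and sum to $1$. A DSASM is a symmetric ASM. Let $Z$ denote the number of nonzero diagonal entries, and let $X_n(s)$ be the sum of $s^Z$ over all $n\times n$ DSASMs. Put $K=3\sqrt3/4$.

**Previous work.** Behrend, Fischer and Koutschan [BFK] expressed $X_n(s)$ as a Pfaffian of order about $n$. The underlying six-vertex Pfaffian was found independently in [GGMW]. For the DSASMs with minimal $Z$, product formulas are due to Kuperberg [Kup] for even $n$ and to Kumari [Kum] for odd $n$. No product formula is expected for the total number $X_n(1)$.

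To my knowledge, the best asymptotic result is $X_n(1)^{2/n^2}\to K$ [BFK, §11.4]. Its proof determines $X_n(1)$ up to a factor $e^{O(n)}$. From data for $n\le1000$, [BFK, §11.3] conjectured an expansion involving three unidentified constants $C,a,b$. We prove that conjecture and identify the constants.

**Theorem 1.** The number of $n\times n$ DSASMs is
$$X_n(1)=C\,K^{n^2/2}\,3^{n/4}\,n^{-5/72}\left(1-\frac{385}{31104\,n^2}+\frac{\rho\cos(\frac{\pi n}2+\frac{3\pi}8)}{n^{5/2}}+O(n^{-3})\right),$$
where
$$C=\frac{2^{1/12}\pi^{1/6}}{3^{13/72}\,\Gamma(1/3)^{1/3}}\exp\left(\frac{\zeta'(-1)}6-\frac{7\zeta(3)}{48\pi^2}\right),\qquad \rho=\frac8{27}\sqrt{\frac3{2\pi}}.$$

Thus $C=0.72352852136732\ldots$, $a=\rho\cos\frac{3\pi}8=0.078349562\ldots$ and $b=\rho\sin\frac{3\pi}8=(1+\sqrt2)a$. These agree with the numerical estimates in [BFK].

For the general result, let $\operatorname{Re}s>0$ and write $s=2\cos(\pi\beta/6)$ with $|\operatorname{Re}\beta|<3$. Put
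$$\alpha=\frac{\pi\beta}2,\qquad \sigma=\cos\alpha=\frac{s^3-3s}2,\qquad N=n+\frac{1+\sigma}2,\qquad \lambda=\frac{(s+1)^2}{2(s+2)},$$
$$C_0=\frac{3^{11/72}\pi^{1/6}e^{\zeta'(-1)/6}}{2^{1/24}\,\Gamma(1/3)^{1/3}},\qquad E(\beta)=\frac14\int_0^\infty\frac{(\cosh\beta t-\cosh t)(\cosh\beta t-\cosh3t)}{t\sinh t\,\sinh2t\,\sinh3t}\,dt.$$

**Theorem 2.** Locally uniformly for $\operatorname{Re}s>0$,
$$X_n(s)=C_0e^{E(\beta)}\,2^{n/2}\lambda^{(2n+1)/4}K^{n(n+1)/2}N^{-5/72}\left(1-\frac{385}{31104N^2}-\frac{\rho\,\sigma\cos\left(\frac{\pi n}2+\frac{\pi(\beta^2-1)}8\right)}{N^{5/2}}+O(n^{-3})\right).$$

**Corollary 3.** For a uniformly random $n\times n$ DSASM, $(Z-n/3)/\sqrt{5n/36}$ converges in law to a standard normal variable, and
$$\mathbb E Z=\frac n3+\frac29+\frac1{\pi\sqrt3}+O(n^{-5/2}).$$

**Method.** We find a product formula at $s=\sqrt3$ and compare every other $s$ with it, using finite sections of a difference operator. The stability argument follows the finite section method of [BS], and the trace argument follows Widom [W]. The matching of local and global solutions is in the spirit of Deift and Zhou [DZ]. The idea of letting the parameter of the local model depend on position appears in [KKMST].

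**Quoted results.** Let
$$\mathrm{ASM}_n=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!},\qquad \mathrm{OS}_{2m}=\prod_{i=1}^m\frac{(6i-2)!}{(2m+2i)!}.$$
Besides standard analysis, we use only the following three results.

**(Q1)** [BFK, §4.2]. Define a skew-symmetric array by
$$\sum_{i,j\ge0} f_{ij}u^iv^j=\frac{v-u}{1-uv}\left(\frac{s^2}{(1+u)(1+v)}+\frac1{1-u-v}\right).$$
For even $n$, $X_n=\operatorname{Pf}(f_{ij})_{i,j<n}$. For odd $n$, $X_n/s$ is the Pfaffian of this matrix bordered by the vector $((-1)^i)$. Also, $X_nX_{n+1}/s$ is the determinant of $(f_{ij})_{i\le n,\,j<n}$ with the column $((-1)^i)$ appended.

**(Q2)** [A]. $\det\left(\delta_{ij}+\binom{i+j+2}i\right)_{0\le i,j<n}=\mathrm{ASM}_{n+1}$.

**(Q3)** [BFK, §§11.1–11.2]. With $n$ even in the second formula,
$$\mathrm{ASM}_n=\sqrt{2/3}\,C_0^2K^{n^2}n^{-5/36}\left(1-\tfrac{115}{15552n^2}+O(n^{-4})\right),$$
$$\mathrm{OS}_n=C_0K^{n^2/2}(3/4)^{3n/4}n^{-5/72}\left(1-\tfrac5{144n}-\tfrac{385}{124416n^2}+O(n^{-3})\right).$$

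## 2. Exact formulas

For a power series $g$ and a polynomial $P$, put
$$L_gP=\frac1{1-u}P\Big(\frac1{1-u}\Big)+g(u)P(u),\qquad \Delta_n(g)=\det\big([u^i]L_gu^j\big)_{0\le i,j<n}.$$
Let $Q=s^2(1-u+u^2)-(1+u)^2$ and $g_1=\dfrac{(1-u)Q}{(1+u)(1-2u)}$. Partial fractions in $v$ give
$$\sum_{i,j}\big(f_{ij}+s^2(-1)^{i+j}\big)u^iv^j=\frac{1-2u}{1-u+u^2}\sum_jv^jL_{g_1}u^j.$$
The prefactor acts on coefficients by a unipotent triangular matrix.

For a skew matrix $F$ and a vector $e$, the determinant $\det(F+s^2ee^T)$ equals $(\operatorname{Pf}F)^2$ in even order. In odd order it equals $s^2$ times the square of the bordered Pfaffian. Hence (Q1) gives
$$X_n^2=\Delta_n(g_1),\qquad X_nX_{n+1}=s\det\big([u^i]L_{g_1}((1+u)u^j)\big)_{i,j<n}.\tag{1}$$
For the second identity, use the last column to replace $f_{ij}$ by $f_{ij}-s^2(-1)^{i+j}$, then transpose and add adjacent columns.

For $a\ne1$ we have
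$$L_g((u-a)P)=\frac{1-a+au}{1-u}L_{\tilde g}P,\qquad \tilde g=\frac{(u-a)(1-u)}{1-a+au}\,g,$$
and so
$$\det\big([u^i]L_g((u-a)u^j)\big)_{i,j<n}=(1-a)^n\Delta_n(\tilde g).\tag{2}$$

**The case $s=\sqrt3$.** Here $Q=(1-2u)(2-u)$. Taking $g=g_1$ and $a=-1$ gives $\tilde g=(1-u)^2$. After dividing $L_{\tilde g}u^j$ by $(1-u)^2$, we see that $\Delta_n(\tilde g)$ is the determinant in (Q2). Therefore
$$X_n(\sqrt3)X_{n+1}(\sqrt3)=\sqrt3\,2^n\mathrm{ASM}_{n+1},\qquad X_{2m}(\sqrt3)=4^m\,\mathrm{OS}_{2m}.$$
The second formula follows from the first, since $\mathrm{ASM}_{2m}/\mathrm{ASM}_{2m-1}=2\,\mathrm{OS}_{2m}/\mathrm{OS}_{2m-2}$. By (Q3), for both parities of $n$ and with $N=n+\frac12$,
$$X_n(\sqrt3)=C_0\,2^{n/2}K^{n(n+1)/2}N^{-5/72}\left(1-\tfrac{385}{31104N^2}+O(n^{-3})\right).\tag{3}$$

**General $s$.** From now on,
$$g=\frac{Q}{(1+u)(2-u)}.$$
If $\Delta_n(g)\ne0$, there is a unique monic $P_n$ of degree $n$ with $L_gP_n=O(u^n)$. Reducing $(u-a)u^j$ modulo $P_n$ shows that the left side of (2) is $(-1)^n\Delta_n(g)P_n(a)$. For $a=2$ we have $\tilde g=g_1$, so
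$$X_n^2=\Delta_n(g)P_n(2).\tag{4}$$

## 3. A difference operator

Throughout, $x=\operatorname{Re}z$, and all $O$-estimates are locally uniform in $\beta$.

### 3.1. Change of variable

Put
$$c(z)=\cosh\frac z3,\qquad u=\frac{\sinh(z/3)}{\sinh((z+i\pi)/3)},\qquad \check P(z)=\frac{P(u)}{c(z-i\pi/2)}.$$
Then $u(z+i\pi)=1/(1-u)$ and $u(3\pi i/2)=2$. The function $\check P$ is $3\pi i$-antiperiodic. On corresponding curves, $P\mapsto\check P$ is a constant multiple of an isometry from $L^2(|du|)$ to $L^2(|dz|)$.

Define
$$a_+=\frac{c(z-i\pi)}{c(z)},\qquad a_-=\frac{c(z+\frac{i\pi}2+i\alpha)\,c(z+\frac{i\pi}2-i\alpha)}{c(z)^2},\qquad \mathcal Lp=a_+p(z+i\pi)+a_-p(z).$$
Substitution gives $g=a_-/a_+$ and $\mathcal L\check P=a_+\,(L_gP)^\vee$. Modulo $3\pi i$, the zeros of $g$ are at $i(\pi\pm\alpha)$ and its poles are at $-i\pi/2$ and $3\pi i/2$, up to cancellation. Since $4c(z-i\pi)c(z)c(z+i\pi)=\cosh z$,
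$$g(z)g(z+i\pi)g(z+2\pi i)=1-\sigma^2/\cosh^2z.\tag{5}$$

We use three strips:
$$\Omega:\ |\operatorname{Im}z|<\tfrac\pi2,\qquad U:\ -\tfrac\pi2<\operatorname{Im}z<\tfrac{3\pi}2,\qquad V:\ -\tfrac{3\pi}2<\operatorname{Im}z<-\tfrac\pi2.$$
The function $\omega=\tanh(z/2)$ maps $\Omega$ onto the unit disc and $V$ onto its exterior. It sends $z_*=i\pi/2$ to $i$.

Write elements of $L^2=L^2(\partial\Omega)$ as pairs (top line, bottom line). The functions
$$e_j=\frac{\omega^j}{2\sqrt\pi\cosh(z/2)},\qquad j\in\mathbb Z,$$
form an orthonormal basis. Those with $j\ge0$ span the Hardy space $H=H^2(\Omega)$. The others span $H^\perp$, which we identify with $H^2(V)$ by $2\pi i$-antiperiodicity. Let $\Pi$, $\Pi^\perp$ and $\Pi_n$ be the orthogonal projections onto $H$, $H^\perp$ and $H_n=\operatorname{span}(e_0,\dots,e_{n-1})$.

We take $\hat F(k)=\int F(x)e^{-ikx}dx$, so the shift by $i\pi$ is the Fourier multiplier $\tau=e^{-\pi k}$. By the Paley–Wiener theorem, the multiplier
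$$M=\frac{1+\tau^2}{1+\tau^3}$$
is an isomorphism $H\to H^2(U)$. It commutes with $d/dz$ and sends $1/\cosh(z/2)$ to $\frac23/c(z-i\pi/2)$. Hence $MH_n=\{\check P:\deg P<n\}$.

Put $A=\mathcal LM:H\to H$, and let $A_n=\Pi_nA\Pi_n$ act on $H_n$. When $A_n$ is invertible, let
$$f_n=e_n-A_n^{-1}\Pi_nAe_n,\qquad p_n=Mf_n.$$
Then $p_n$ is a multiple of $\check P_n$. The changes of basis from $Me_j$ to $(u^j)^\vee$, and from $e_j$ to $a_+(u^j)^\vee$, are triangular and independent of $\beta$. Their diagonals are nonzero geometric sequences. So (4) becomes
$$X_n^2=k_0k_1^nk_2^{n^2}\,\det A_n\cdot p_n(3\pi i/2),\tag{6}$$
with nonzero absolute constants $k_0,k_1,k_2$.

### 3.2. Operator structure

For $p=Mf$, put
$$Bf=\big(p(x+\tfrac{3\pi i}2),\,p(x-\tfrac{i\pi}2)\big),\qquad B'f=\big(p(x+\tfrac{i\pi}2),\,p(x+\tfrac{i\pi}2)\big).$$
As matrices of Fourier multipliers,
$$\Pi=\frac1{1+\tau^2}\binom\tau1(\tau\ \ 1),\qquad B\Pi=\frac1{1+\tau^3}\binom{\tau^2}1(\tau\ \ 1),\qquad B'\Pi=\frac1{1+\tau^3}\binom\tau\tau(\tau\ \ 1).\tag{7}$$
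In particular $\Pi Bf=f$, and the entries of $(B-1)\Pi$ and $B'\Pi$ are Schwartz functions of $k$.

Define $\phi=(a_+,a_-)$ and $\phi^\sharp=(a_-,a_+)$ on $\partial\Omega$. Then $A$ is the restriction to $H$ of
$$\mathcal A=\phi+R,\qquad R=\phi(B-1)\Pi+\phi^\sharp B'\Pi.$$

Off the diagonal, the multiplier $m_j=1/(1+\tau^j)$ has kernel
$$\frac1{2\pi i\,j\sinh((y-x)/j)}.\tag{8}$$
Operators with Schwartz kernels are trace class. So if $b$ is Schwartz on each line, then $bR$, $Rb$, $b(B-1)\Pi$, $bB'\Pi$ and $[\Pi,b]$ are trace class. Since $\omega^n\to0$ weakly, it follows that $R\omega^n\to0$ and $R^*\omega^n\to0$ strongly.

Also $\omega^{-n}\Pi_n\omega^n\to\Pi^\perp$ strongly. Therefore
$$A_n\to A,\qquad \omega^{-n}A_n\omega^n\to T:=\Pi^\perp\phi\Pi^\perp\tag{9}$$
strongly, and the same holds for the adjoints. We shall also use the identity
$$(1-\Pi_n)b\Pi_n=\big(\Pi^\perp b\Pi+\omega^n\Pi b\Pi^\perp\omega^{-n}\big)\Pi_n.\tag{10}$$

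### 3.3. Auxiliary functions

The function $\log c$ is holomorphic for $|\operatorname{Im}z|<3\pi/2$. It gives a branch of $\log\phi$ that tends, as $x\to\pm\infty$, to $\mp i\pi/3$ on the top line and to $\pm i\pi/3$ on the bottom line.

Split the Fourier series of $\log\phi$ in $\omega$ into its nonnegative and negative parts. This gives $\phi=\Phi_+\Phi_-$. Here $\Phi_+$ is holomorphic and zero-free near $\overline\Omega$. The function $\Phi_-$ is $2\pi i$-periodic, holomorphic and zero-free near $\overline V$, and equals $1$ at $\omega=\infty$. We continue $\Phi_+$ across the two boundary lines as $a_\pm/\Phi_-$.

Cauchy's formula and integration by parts give
$$\pm\frac{\Phi_\pm'}{\Phi_\pm}(z)=\frac1{4\pi i}\oint_{\partial\Omega}\coth\frac{y-z}2\,d\log\phi(y).$$
Hence $\Phi_\pm'/\Phi_\pm$ tends exponentially fast to $\mp\frac13\operatorname{sgn}x$. As functions of $\omega$, both factors and their reciprocals therefore lie in $H^2$ of the disc or of its exterior. Comparing Fourier coefficients then shows that, for $h\in H^\perp$ and $F,\Phi_-F\in L^2$,
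$$Th=\Pi^\perp\phi F\quad\Longrightarrow\quad h=\Phi_-^{-1}\Pi^\perp\Phi_-F.\tag{11}$$
In particular, $T$ is injective.

Next fix $y_0$ slightly larger than $-\pi/2$. On the line $\operatorname{Im}z=y_0$, a branch of $\log g$ runs from $-2\pi i/3$ to $2\pi i/3$. Define $Y$ by $Y(iy_0)=1$ and
$$\frac{Y'}Y(z)=-\frac1{2\pi i}\int_{\operatorname{Im}y=y_0}\coth(y-z)\,d\log g(y),\qquad y_0<\operatorname{Im}z<y_0+\pi.$$
Then $Y'/Y\to\frac23\operatorname{sgn}x$ exponentially fast. The Plemelj formula, together with the limit at $+\infty$, gives
$$Y(z+i\pi)=g(z)Y(z).$$
This continues $Y$ meromorphically. It has no poles near $\overline U$, and no zeros for $-\pi/2<\operatorname{Im}z<2\pi-|\operatorname{Re}\alpha|$.

If $p\in H^2(U)$ and $\mathcal Lp=0$, then $(1+\tau)(p/Y)=0$ in $L^2$ of the line $\operatorname{Im}z=y_0$. So $p=0$, and $A$ is injective.

Finally put
$$\Theta=\frac{\Phi_+}{a_-Y}.$$
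Then $\Theta'/\Theta\to-\operatorname{sgn}x$ exponentially fast, so $\Theta_\infty=\lim_{x\to+\infty}e^z\Theta$ exists and is nonzero.

**Lemma 4.** We have
$$\frac{\Theta(z+i\pi)}{\Theta(z)}=-\frac{\cosh z}{\cosh z-\sigma},\qquad \Theta_\infty\,\Phi_-(z_*)\,Y(3\pi i/2)=2\sigma e^{i\pi(1-\beta^2)/8}.$$

*Proof.* By analyticity we may assume $0<\beta<1$. On $V$ we have $\Theta=g/(\Phi_-\,Y(z+i\pi))$, and on $V+2\pi i$ we have $\Theta=1/(g\Phi_-Y)$. It follows that $\Theta(z)/\Theta(z+2\pi i)$ is the $i\pi$-periodic function (5). So $\Theta(z+i\pi)/\Theta(z)$ is $2\pi i$-periodic, and it tends to $-1$ at both ends.

For $-3\pi/2<\operatorname{Im}z\le3\pi/2$, the same formulas show that $\Theta$ has simple poles at $-i\pi/2$ and $i(\pi\pm\alpha)$, a simple zero at $3\pi i/2$, and no other zeros or poles. The ratio thus has zeros at $\pm i\pi/2$ and poles at $\pm i\alpha$. Liouville's theorem gives the first identity.

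The function $\Theta_1=\Theta\sinh(z+i\alpha)$ has a bounded holomorphic logarithm for $0\le\operatorname{Im}z\le\pi$. Its boundary values differ by $v(x)=\log\frac{\cosh x}{\cosh x-\sigma}$. Hence
$$\log\Theta_1(z)=\text{const}-\frac1{2\pi i}\int_{\mathbb R}\coth(y-z)\,v(y)\,dy.$$
The integral vanishes at $z_*$ by parity, and $\int_{\mathbb R} v=(\pi-\alpha)^2-\pi^2/4$. Therefore
$$\frac{\Theta_\infty}{\Theta(z_*)}=2i\sigma e^{-i\alpha}\frac{\Theta_1(+\infty)}{\Theta_1(z_*)}=2i\sigma\exp\left(-i\alpha+\frac{(\pi-\alpha)^2-\pi^2/4}{2\pi i}\right)=2\sigma e^{i\pi(1-\beta^2)/8}.$$
Finally, $1/\Theta(z_*)=\Phi_-(z_*)Y(3\pi i/2)$. ∎

### 3.4. Stability

**Lemma 5.** For large $n$, $A_n$ is invertible and $\|A_n^{-1}\|=O(1)$.

*Proof.* First consider the operator $A^0$ obtained by replacing $a_\pm$ with $a^0_\pm=(1-u)^{\mp1}$. The differences $a_\pm-a_\pm^0$ are Schwartz on $\partial\Omega$.

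Let $f\in H_n$ and $Mf=\check P$. Then $A^0f=\check h$, where $h=(1-u)^{-2}P(\frac1{1-u})+(1-u)P$. Vandermonde's identity gives
$$\sum_{j<n}[u^j]h\cdot\overline{[u^j]P}=\frac1{2\pi}\int_{|u-1|=1}u\,|P|^2|du|+\frac1{2\pi}\int_{|u|=1}(1-u)\,|P|^2|du|.$$
Both weights have nonnegative real part. The real part is at least $\frac12$ on the boundary of the union of the two discs, which is $u(\partial U)$. So the real part of the sum is at least a positive constant times $\|f\|^2$.

The sum is unchanged if $h$ is replaced by $h_1$, where $\check h_1=A_n^0f$. It therefore equals
$$\frac1{2\pi i}\oint_{u(\partial\Omega)}h_1(u)\,\overline{P(1/\bar u)}\,\frac{du}u.$$
The map $u\mapsto1/\bar u$ takes $u(\partial\Omega)$ to $u(\partial U)$, so this integral is $O(\|A_n^0f\|\,\|f\|)$. Thus the $A_n^0$ are uniformly bounded below.

Now fix $\beta$. Suppose that, along a subsequence, there are unit vectors $v_n\in H_n$ with $A_nv_n\to0$. By (9) and the injectivity of $A$ and $T$, both $v_n$ and $\omega^{-n}v_n$ tend weakly to $0$.

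Let $d=\phi/\phi^0$. It is bounded away from zero, and $d-1$ is Schwartz. By §3.2, the operators $[\Pi,d]$ and $\mathcal A-\mathcal A^0d=(R-R^0)-R^0(d-1)$ are compact. So (10) gives $(1-\Pi_n)dv_n\to0$, and then $A_n^0\Pi_ndv_n\to0$. Hence $dv_n\to0$, which is a contradiction. Local uniformity follows because $A$ is norm-continuous in $\beta$. ∎

By Lemma 5 and (9), the operators $A$, $T$ and their adjoints are bounded below. So $A$ and $T$ are invertible, and the inverses in (9) also converge strongly.

## 4. The dependence on $n$

**Proposition 6.** There is a function $r=1+\sum_{k=1}^3N^{-k}r_k(\omega)$, with $r_k$ rational and independent of $n$, such that
$$\frac{\det A_{n+1}}{\det A_n}=\Phi_+(0)\big(r(0)+O(n^{-4})\big),\tag{12}$$
$$p_n(3\pi i/2)=\frac{i^n}{\sqrt{2\pi}\,\Phi_-(z_*)}\left(r(i)-\frac{2\rho\sigma\cos\left(\frac{\pi n}2+\frac{\pi(\beta^2-1)}8\right)}{N^{5/2}}+O(n^{-3})\right).\tag{13}$$
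Moreover, $r_1$, $r_2$ and $r_3(0)$ are independent of $\beta$.

We prove this by constructing an approximation to $p_n$. Put $\varepsilon=n^{-4}$ and
$$F^\dagger(z,\beta)=\overline{F(-\bar z,\bar\beta)}.$$
This reflection commutes with $\mathcal L$, fixes $e_0$, $Y$, $\Phi_\pm$ and $N$, and sends $\omega$ to $-\omega$. It reduces the analysis at $x=-\infty$ to that at $x=+\infty$.

### Step 1. Exact solutions near $+\infty$

Work in the half-plane $x\ge x_0$, with $x_0$ large and fixed. Let $\theta=-\log\omega\sim2e^{-z}$. Then
$$\theta(z+i\pi)=e^{-i\pi}\theta,\qquad e^z=\coth(\theta/2),\qquad \cosh z=\coth\theta.$$
Even functions of $\theta$ are $i\pi$-periodic in $z$, so they commute with $\mathcal L$. Define
$$\nu=\frac1{2\pi i}\log(1-\sigma^2\tanh^2\theta),\qquad \Lambda=\omega^{n-N}e_0\,\Theta\,\theta^{-3/2-\nu}.$$
We take $x_0$ so large that $|\nu|\le\frac14$.

Since $2(N-n)-1=\sigma$, Lemma 4 gives
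$$\frac{\Lambda(z+i\pi)}{\Lambda(z)}=e^{-\sigma\theta}\left(\frac{1+\sigma\tanh\theta}{1-\sigma\tanh\theta}\right)^{1/2}=1+O(\theta^3).\tag{14}$$
Applying this twice shows that $\Lambda$ is $2\pi i$-periodic. Hence it is a holomorphic function of $\theta$ near $0$, with $\Lambda(0)=\Theta_\infty/\sqrt{8\pi}\neq0$.

For $\operatorname{Re}\mu>0$ let
$$\psi_\mu(\xi)=\frac1{i\sqrt{2\pi/3}}\int_0^{\infty e^{i\pi/3}}t^{\mu-1}e^{(t^3-3\xi^{2/3}t)/2}\,dt,\qquad \gamma(\mu)=\frac{(2/3)^\mu\,\Gamma(\mu)}{i\sqrt{2\pi/3}}.$$
The function $\psi_\mu$ is entire in $\xi^{2/3}$. The relation $\mu\psi_\mu=\frac32(\xi^{2/3}\psi_{\mu+1}-\psi_{\mu+3})$ extends $\mu\psi_\mu$, and the formulas below for it, to $\mu$ near $0$.

For $\arg\xi$ in a neighbourhood of $[-\pi,0]$, Watson's lemma gives
$$\psi_\mu(\xi)=\gamma(\mu)\,\xi^{-2\mu/3}\big(1+O(\xi^{-2})\big).$$
Define $S_\mu$ by
$$\psi_\mu(\xi)-e^{-2\pi i\mu/3}\psi_\mu(e^{-i\pi}\xi)=\xi^{\mu/3-1/2}e^{-\xi}S_\mu(\xi).$$
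The left side is the same integral taken from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$. On the line $t=\xi^{1/3}+iy$, the exponent is $-\xi-\frac32\xi^{1/3}y^2-\frac i2y^3$. So for $\arg\xi$ in a neighbourhood of $[-\pi,\pi]$, Laplace's method gives an asymptotic series for $S_\mu$ in powers of $1/\xi$. Its leading term is $1$, and its coefficients are real polynomials in $\mu$. Both expansions are locally uniform in $\mu$.

For $j=0,1,2$ put
$$q_j=Y\,\theta^{1+2\nu/3}N^{1/2-j-\nu/3}\,\psi_{3j+\nu}(N\theta).$$
We use $q_0$ only in the holomorphic combination $\nu q_0$. By (5), these functions are $3\pi i$-antiperiodic. For fixed $n$ they are $O(e^{-x/3})$. Direct substitution gives
$$\mathcal Lq_j=\omega^ne_0\Phi_+\Lambda^{-1}\,\theta^{j-1}S_{3j+\nu}(N\theta).\tag{15}$$
Call the region $x_0\le x\le x_0+1$ the *overlap*. There, for $0\le\operatorname{Im}z\le\pi$,
$$q_j=\gamma(3j+\nu)\,N^{1/2-3j-\nu}\,Y\theta^{1-2j}\big(1+O(n^{-2})\big).\tag{16}$$

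### Step 2. The function $r$

We solve, in formal power series in $1/N$, the equation
$$\Lambda r=\eta_1S_{3+\nu}(N\theta)+\theta\eta_2S_{6+\nu}(N\theta).\tag{17}$$
The coefficients of $\eta_1,\eta_2$ are to be even holomorphic functions of $\theta$. We require $r=1+\sum_{k\geq1} N^{-k}r_k$, where each $r_k=r_k^\dagger$ is rational in $\omega$, vanishes at $\infty$, and has poles only at $\pm1$.

Put $\eta=\eta_1+\theta\eta_2$. Then (17) reads $\Lambda r=\eta+\mathcal K\eta$, where the linear operator $\mathcal K$ raises the order in $1/N$. At order $k$, the equation determines the principal part of $r_k$ at $\omega=1$. This determines $r_k$, and then the $k$th coefficient of $\eta$. So there is a unique solution, and $\eta_1(0)=\Lambda(0)+O(1/N)$.

We now examine the dependence on $\beta$. Dividing $\Lambda$ by a nonvanishing even function does not change $r$. By (14), we may therefore assume for this purpose that $\Lambda=1+O(\theta^3)$.

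Give the monomial $N^{-k}\theta^j$ weight $k+j$. The operator $\mathcal K$ does not lower weights, so by induction all terms of $r$ and $\eta$ have weight at least $0$. Let $r^0,\eta^0,\mathcal K^0$ correspond to $\Lambda=1$ and $\nu=0$. The differences $\delta r=r-r^0$ and $\delta\eta=\eta-\eta^0$ satisfy
$$\delta r-\delta\eta-\mathcal K^0\delta\eta=(\mathcal K-\mathcal K^0)\eta-(\Lambda-1)r.$$
Since $\nu=\frac{i\sigma^2}{2\pi}\theta^2+O(\theta^4)$, the right side has weight at least $2$. Its part of weight $2$ is
$$\frac{i\sigma^2}{2\pi}\,\theta^2\,\partial_\mu S_\mu(N\theta)\big|_{\mu=3}.$$

By induction on the order in $1/N$, both differences have weight at least $2$. A polar term of weight at least $2$ has $k\ge3$. Hence $\delta r_1=\delta r_2=0$, and $\delta r_3$ has at most a simple pole at $\theta=0$.

The weight-2 part of the equation is linear, and its left side has real coefficients. So the residue of this pole is $i\kappa\sigma^2$ for an absolute real constant $\kappa$. The symmetry $r=r^\dagger$ gives
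$$\delta r_3=i\kappa\sigma^2\left(\frac1{1-\omega}-\frac1{1+\omega}\right),$$
which vanishes at $\omega=0$. Thus $r_1$, $r_2$ and $r_3(0)$ are independent of $\beta$.

We now return to the original $\Lambda$ and truncate $r,\eta_1,\eta_2$ after order $N^{-3}$. Then (17) holds on the overlap up to $O(\varepsilon)$.

### Step 3. Matching

Let $c_1$ be the coefficient of $1/\xi$ in $S_\nu-S_{6+\nu}$, and put
$$q_3=\nu q_0-\nu\theta^{-2}\big(q_2+c_1N^{-1}q_1\big).$$
On the overlap, (15) gives $\mathcal Lq_3=\omega^nO(n^{-2})$. In the range of (16),
$$q_3=\nu\gamma(\nu)N^{1/2-\nu}Y\theta\,\big(1+O(n^{-2})\big).$$

Since $\gamma(3)=-2i\rho$, define
$$d_+=\tfrac12\gamma(3)\eta_1(0)N^{-5/2}=-\frac{i\rho\,\Theta_\infty}{\sqrt{8\pi}}N^{-5/2}\big(1+O(n^{-1})\big),\qquad d_-=(-1)^nd_+^\dagger,$$
$$p^\circ=Y\,(d_+e^z+d_-e^{-z}),\qquad \eta_3=\frac{d_+e^z+d_-e^{-z}-\eta_1\gamma(3+\nu)N^{-5/2-\nu}\theta^{-1}}{\nu\gamma(\nu)N^{1/2-\nu}\,\theta}.$$
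Note that $\mathcal Lp^\circ=0$ and $(p^\circ)^\dagger=(-1)^np^\circ$.

The numerator of $\eta_3$ is odd in $\theta$, and the choice of $d_+$ removes its pole. So $\eta_3$ is even and holomorphic at $\theta=0$. It is $O(n^{-11/4})$ on the overlap.

Put $q=\eta_1q_1+\eta_2q_2+\eta_3q_3$. By (15)–(17), on the overlap,
$$q=p^\circ+O(\varepsilon)\quad(0\le\operatorname{Im}z\le\pi),\qquad \mathcal Lq=\omega^n\big(e_0r\Phi_++O(\varepsilon)\big)\quad(|\operatorname{Im}z|\le\pi).\tag{18}$$

### Step 4. Gluing

Choose smooth cutoffs $\chi_U,\chi_V$ depending only on $\operatorname{Im}z$. They equal $1$ near $\overline U$ and $\overline V$ respectively, and are supported in slightly larger strips. For $|x|\le x_0+1$ put
$$p^{\rm mid}(z)=\sum_{m\in\mathbb Z}(-1)^m\left(\chi_U\,p^\circ+\chi_V\,\frac{\omega^ne_0r}{\Phi_-}\right)(z+3\pi im).$$

Near $\partial\Omega$ we have $\mathcal Lp^{\rm mid}=\omega^ne_0r\Phi_+$ exactly. For $|\operatorname{Im}z|\le\pi$ on the overlap, the same holds with an error exponentially small compared with $1+|\omega|^n$. This is because the first term is cut off only where $|\omega|^n$ is exponentially large, and the second only where it is exponentially small.

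By (18), on the overlap, $q-p^{\rm mid}$ is therefore $O(\varepsilon)$ for $0\le\operatorname{Im}z\le\pi$, and its image under $\mathcal L$ is $O(\varepsilon(1+|\omega|^n))$ for $|\operatorname{Im}z|\le\pi$. Since $a_\pm\ne0$ there, we can solve for its values on the full period $-\pi\le\operatorname{Im}z\le2\pi$. We find that, on the overlap, $q-p^{\rm mid}$ is $O(\varepsilon)$ in $\overline U$ and $O(\varepsilon|\omega|^n)$ in $\overline V$.

Using a fixed partition of unity in $x$, glue $(-1)^nq^\dagger$, $p^{\rm mid}$ and $q$ into one function $\tilde p$. With the same partition, glue $(-\omega)^{-n}\mathcal Lq^\dagger$, $e_0r\Phi_+$ and $\omega^{-n}\mathcal Lq$ into a function $\tilde w$ on $\overline\Omega$. Then $\mathcal L\tilde p=\omega^n\tilde w$ near $\partial\Omega$.

Consider the three functions
$$\tilde p\ \text{ on }\overline U,\qquad \omega^{-n-1}\tilde p\ \text{ on }\overline V,\qquad \tilde w\ \text{ on }\overline\Omega.$$
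They are smooth and decay exponentially. Their $\bar\partial$-derivatives are $O(\varepsilon)$ and are supported in $|x|\le x_0+1$. Subtracting the area Cauchy transforms of these derivatives changes each function by $O(\varepsilon/(1+|z|))$. It produces
$$p\in H^2(U),\qquad h\in H^2(V)=H^\perp,\qquad w\in H.$$
Evaluation at $\omega=\infty$ and at $\omega=0$ gives
$$\langle h,e_{-1}\rangle=1+O(\varepsilon),\qquad \langle w,e_0\rangle=\Phi_+(0)r(0)+O(\varepsilon).$$

### Step 5. Comparison with $p_n$

Let $f=M^{-1}p$. In $L^2$ we have $Bf=\omega^{n+1}h+O(\varepsilon)$ and $Af=\omega^nw+O(\varepsilon)$. So $f=\Pi Bf$ lies within $O(\varepsilon)$ of $e_n+H_n$, and $\Pi_nAf=O(\varepsilon)$. Lemma 5 gives
$$f=f_n+O(\varepsilon).$$
Since $\det A_{n+1}/\det A_n=\langle Af_n,e_n\rangle$, this proves (12).

It also follows that $p_n-p$, $\omega^{-n-1}p_n-h$ and $\omega^{-n}\mathcal Lp_n-w$ are $O(\varepsilon)$ in the Hardy spaces of $U$, $V$ and $\Omega$ respectively.

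The function $G=\omega^{-n}\mathcal L(p_n-\tilde p)$ is holomorphic in a fixed small disc about $z_*$. Its $L^2$ norm for area measure on the lower half-disc is $O(\varepsilon)$, by the third estimate. On the upper half-disc we have $|\omega|\ge1$, $z\in U$, and $z+i\pi\in V+3\pi i$. So the first two estimates give the same bound there.

The mean value property gives $G(z_*)=O(\varepsilon)$. Also $(p_n-\tilde p)(z_*)=O(\varepsilon)$, because $z_*$ is interior to $U$. As $a_+(z_*)=1$, we conclude that
$$p_n(3\pi i/2)=p^{\rm mid}(3\pi i/2)+O(\varepsilon)=\frac{i^n\,r(i)}{\sqrt{2\pi}\,\Phi_-(z_*)}-iY(3\pi i/2)(d_+-d_-)+O(\varepsilon).$$
By Lemma 4,
$$-i\sqrt{2\pi}\,\Phi_-(z_*)Y(3\pi i/2)\,d_+=-\rho\sigma e^{i\pi(1-\beta^2)/8}N^{-5/2}+O(n^{-7/2}).$$
The term containing $d_-$ is $(-1)^n$ times the image of this under $\dagger$. Adding the two terms gives (13), and Proposition 6 is proved. ∎

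Summing the logarithm of (12) over $n$ gives
$$\det A_n=D(\beta)\,\Phi_+(0)^nN^{u_0}\left(1+\frac{u_1}N+\frac{u_2}{N^2}+O(n^{-3})\right).\tag{19}$$
Here $u_0,u_1,u_2$ are absolute constants. The function $D$ is nonzero, and it is holomorphic because the convergence is locally uniform.

## 5. The dependence on $\beta$

**Proposition 7.** The quantities $\Phi_+(0)/\lambda$, $\ \Phi_-(z_*)\lambda^{1/2}$ and $D\,e^{-2E}$ are independent of $\beta$.

*Proof.* By analyticity we may assume $0<\beta<1$. A dot denotes $\partial_\beta$. The function $b_-=\dot a_-/a_-$ is holomorphic and exponentially decaying on $\overline\Omega$. Put $b=\dot\phi/\phi=(0,b_-)$.

**Fourier transforms.** Let $t=\pi k/2$, and write $[F]$ for the Fourier transform of $F'/F$ on $\mathbb R$. The logarithmic derivatives below have opposite limits at $\pm\infty$. Their transforms are therefore principal values, with no point mass at $0$.

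From $[c]=-i\pi/\sinh3t$ we obtain
$$[g]=2e^{-t}(\cosh\beta t-e^{2t}\cosh t)\,[c],\qquad \hat b_-=-\pi^2e^{-t}\,\frac{\sinh\beta t}{\sinh3t}.$$
The difference equation for $Y$ gives $[Y]=[g]/(e^{-2t}-1)$. Comparing the two boundary values of $\Phi_-$ gives $[a_+/\Phi_+]=e^{4t}[a_-/\Phi_+]$, so $[\Phi_+/a_-]=[g]/(e^{4t}-1)$. Therefore
$$[\Theta]=-i\pi e^{-t}\,\frac{\cosh\beta t-e^{2t}\cosh t}{\sinh t\,\sinh2t}.\tag{20}$$

**The first two quantities.** The mean of $b$ on the circle $|\omega|=1$ is $b_0=\partial_\beta\log\Phi_+(0)$. Since $|d\omega|=dx/\cosh x$, Parseval's formula gives
$$b_0=-\frac12\int_{\mathbb R}\frac{\sinh\beta t\;dt}{\sinh3t\,\cosh t}=\frac\pi6\cdot\frac{\cos\alpha-4\cos(\alpha/3)+3}{\sin\alpha}=\partial_\beta\log\lambda.$$
The middle equality follows by integrating $e^{\beta t}/(\sinh3t\cosh t)$ around the strip $0\le\operatorname{Im}t\le\pi$.

The function $b$ is invariant under $\omega\mapsto-1/\omega$ and vanishes at $\omega=i$. So the positive and negative parts of its Fourier series both equal $-b_0/2$ at $\omega=i$. That is, $\partial_\beta\log\Phi_-(z_*)=-b_0/2$.

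**A trace formula.** The operator $\mathcal R=\dot{\mathcal A}-\mathcal Ab=\dot R-Rb$ is trace class by §3.2. By (10),
$$\operatorname{tr}(A_n^{-1}\dot A_n)=nb_0+\operatorname{tr}\big(A_n^{-1}\Pi_n(\mathcal R+\mathcal A\Pi^\perp b\Pi)\big)+\operatorname{tr}\big(\omega^{-n}A_n^{-1}\Pi_n\mathcal A\,\omega^n\,\Pi b\Pi^\perp\big).$$
Each trace on the right contains a strongly convergent sequence multiplied by a fixed trace class operator, so it converges. Comparing with the logarithmic derivative of (19) gives $\dot D/D=t_1+t_2$, where
$$t_1=\operatorname{tr}_H\big(A^{-1}\dot A-\Pi b\big),\qquad t_2=\operatorname{tr}_{H^\perp}\big(T^{-1}\Pi^\perp\phi b-\Pi^\perp b\big).$$

We evaluate both traces using the formula
$$\operatorname{tr}\big((Wm_jW^{-1}-m_j)b_-\big)=-\frac1{2\pi i}\int b_-\,d\log W.\tag{21}$$
We need it for $(W,j)=(Y,1)$ on $\mathbb R$, and for $(W,j)=(\Phi_-^{-1},2)$ on the bottom line. In both cases $W(x)/W(y)=O(e^{2|x-y|/(3j)})$. By (8), the operator in (21) then has a Schwartz kernel, and integrating the diagonal of that kernel gives (21).

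**The trace $t_2$.** By (11), the operator in $t_2$ is $-(\Phi_-^{-1}\Pi\Phi_--\Pi)b$. It has a Schwartz kernel and its range lies in $H^\perp$, so we may take its trace on $L^2$. Only the bottom diagonal block contributes, and that block of $\Pi$ is $m_2$. By (21) and a shift of contour,
$$t_2=\frac1{2\pi i}\int_{\mathbb R}b_-\,d\log(\Phi_+/a_-).$$

**The trace $t_1$.** The Schwartz multiplier $m_3-m_2$ is odd in $k$. So (7) gives $\operatorname{tr}(b(B-1)\Pi)=0$. Hence $t_1=\operatorname{tr}\mathcal T$, where $\mathcal T=A^{-1}\dot A-\Pi bB$.

Let $J:H\to L^2(\mathbb R)$ send $f$ to the restriction of $p=Mf$ to $\mathbb R$. By (7), $J\Pi bBf=m_3(b_-p)$. The function $\tilde q=MA^{-1}\dot Af$ solves $\mathcal L\tilde q=\dot a_-p$, which says that $(1+\tau)(\tilde q/Y)=b_-p/Y$. Hence
$$J\mathcal T=\mathcal SJ,\qquad \mathcal S=(Ym_1Y^{-1}-m_3)b_-.$$

Both $\mathcal T$ and $\mathcal S$ are trace class. The map $J$ is injective with dense range, so $J$ and $J^*$ embed the corresponding generalized eigenspaces. The two operators therefore have the same nonzero eigenvalues, with multiplicity. By Lidskii's theorem their traces agree. Since $m_1-m_3$ is also an odd Schwartz multiplier, (21) gives
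$$t_1=-\frac1{2\pi i}\int_{\mathbb R}b_-\,d\log Y.$$

Adding the two traces, and using (20) and Parseval's formula, we obtain
$$\frac{\dot D}D=\frac1{2\pi i}\int_{\mathbb R}b_-\,d\log\Theta=\int_0^\infty\frac{\sinh\beta t\,(\cosh\beta t-\cosh t\cosh2t)}{\sinh t\,\sinh2t\,\sinh3t}\,dt=2E'(\beta).\qquad∎$$

## 6. Proofs of the main results

**Proof of Theorem 2.** Combining (6), (13), (19) and Proposition 7 gives
$$X_n(s)^2=l_0l_1^nl_2^{n^2}\,e^{2E}\lambda^{n+1/2}N^{u_0}\left(1+\frac{w_1}N+\frac{w_2}{N^2}-\frac{2\rho\sigma\cos\left(\frac{\pi n}2+\frac{\pi(\beta^2-1)}8\right)}{N^{5/2}}+O(n^{-3})\right),$$
where $l_0,l_1,l_2,u_0,w_1,w_2$ are absolute constants.

At $\beta=1$ we have $s=\sqrt3$, $\lambda=1$ and $\sigma=E=0$. Comparison with (3) forces
$$l_0l_1^nl_2^{n^2}=C_0^2\,2^nK^{n(n+1)},\qquad u_0=-\frac5{36},\qquad w_1=0,\qquad w_2=-\frac{385}{15552}.$$
Now take square roots. The sign is fixed by positivity at $s=\sqrt3$ and continuity in $s$. ∎

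**Proof of Theorem 1.** At $s=1$ we have $\beta=2$, $\sigma=-1$, $N=n$ and $\lambda=2/3$. Theorem 2 gives the stated expansion with $C=C_0(2/3)^{1/4}e^{E(2)}$.

It remains to evaluate $4E(2)=\frac12\int_{\mathbb R}F(t)\,dt/t$, where
$$F(t)=\frac{(\cosh2t-\cosh t)(\cosh2t-\cosh3t)}{\sinh t\,\sinh2t\,\sinh3t}.$$
This function is $2\pi i$-periodic. Its poles in one period are as follows:

- simple poles at $\pi i/3$ and $5\pi i/3$, each with residue $-\frac29$;
- simple poles at $\pi i/2$ and $3\pi i/2$, each with residue $-\frac12$;
- a pole at $\pi i$ with principal part $\frac23(t-\pi i)^{-3}+\frac{13}9(t-\pi i)^{-1}$.

Move the contour to $\operatorname{Im}t=2\pi m$ and let $m\to\infty$. With $\Psi=\Gamma'/\Gamma$, the residues sum to
$$4E(2)=\tfrac19\big(\Psi(\tfrac16)+\Psi(\tfrac56)\big)+\tfrac14\big(\Psi(\tfrac14)+\Psi(\tfrac34)\big)-\tfrac{13}{18}\Psi(\tfrac12)-\frac{7\zeta(3)}{12\pi^2}.$$
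Gauss's values of $\Psi$ reduce this to
$$4E(2)=-\frac{\log2}2-\frac{\log3}3-\frac{7\zeta(3)}{12\pi^2},$$
which gives the stated value of $C$. ∎

**Proof of Corollary 3.** By Theorem 2, uniformly for complex $y$ near $0$,
$$\log\mathbb E e^{yZ}=\frac{2n+1}4\log\frac{\lambda(e^y)}{\lambda(1)}+E(\beta(e^y))-E(2)+o(1).$$
The first two derivatives of $\frac12\log\lambda(e^y)$ at $y=0$ are $\frac13$ and $\frac5{36}$. Lévy's continuity theorem gives the central limit theorem.

For the mean, differentiate the logarithm of the expansion in Theorem 2 at $s=1$. Cauchy's estimate controls the error term, and $dN/ds=0$ at $s=1$. Thus
$$\mathbb EZ=\frac{2n+1}6-\frac{2\sqrt3}\pi E'(2)+O(n^{-5/2}).$$
Partial fractions in $\cosh t$ give
$$E'(2)=-\frac12\int_0^\infty\frac{2\cosh^2t-1}{(1+\cosh t)(4\cosh^2t-1)}\,dt=-\frac16-\frac\pi{36\sqrt3},$$
and the formula for $\mathbb EZ$ follows. ∎

## References

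[A] G. E. Andrews, Plane partitions (III): the weak Macdonald conjecture, *Invent. Math.* 53 (1979).

[BFK] R. E. Behrend, I. Fischer and C. Koutschan, Diagonally symmetric alternating sign matrices, arXiv:2309.08446. Section numbers refer to the revised version.

[BS] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.

[DZ] P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).

[GGMW] A. Garbali, J. de Gier, W. Mead and M. Wheeler, Symmetric functions from the six-vertex model in half-space, *Ann. Henri Poincaré* (2025).

[KKMST] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, Riemann–Hilbert approach to a generalised sine kernel and applications, *Comm. Math. Phys.* 291 (2009).

[Kum] N. Kumari, Off-diagonally symmetric alternating sign matrices, arXiv:2503.18685.

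[Kup] G. Kuperberg, Symmetry classes of alternating-sign matrices under one roof, *Ann. of Math.* 156 (2002).

[W] H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants II, *Adv. Math.* 21 (1976).
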